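\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Cl}{\mathcal C}
\newcommand{\An}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Central peak and diffusion time scales of iterated fully coordinated clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random walks on critical clusters built by imposing full coordination $k$ times, we prove that the eigenvalue spectrum becomes Euclidean at the exact rate $1/k$, but that its peak at $\lambda=0$ is Euclidean only at resolutions coarser than $1/(k\ln^2k)$, below which it is an inverse square root peak with twice as much weight on the right as on the left.
\end{abstract}
\end{frontmatter}

A particle diffusing in a disordered medium probes longer distances as time passes. On a critical percolation cluster its late motion is anomalous, with $\langle R^2(t)\rangle\sim t^{2/d_w}$ and $d_w>2$ (see \cite{havlin} for a review). Its early motion should resemble that on a regular lattice if the cluster is locally compact. Both regimes are recorded in the eigenvalues $\lambda$ of the transition probability matrix $W$. We consider the blind ant, which picks one of the four lattice directions at random and stays put if the chosen site is missing.

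Local compactness can be increased step by step. Declare each site of the square lattice vacant independently with probability $q$. Then cull every site that has a missing neighbor, and perform this culling $k$ times in all. The cases $k=0,1,2$ are ordinary, fully coordinated \cite{fc} and iterated fully coordinated \cite{ifc} percolation. Cuansing and Nakanishi \cite{source} computed the spectra of these three models at their thresholds. They observed a trend toward the Euclidean spectrum, chiefly through a growing peak at $\lambda=0$, and read it as Euclidean behavior at short times. We know of no later treatment of these spectra.

Here we prove the trend for large $k$, find its rate, and determine the shape of the peak. The peak has a second, non-Euclidean part, which comes from states lying along lattice diagonals. These are lattice analogues of bouncing-ball modes \cite{sieber}. The closest earlier results concern the adjacency matrix, which has exact zero modes on percolation clusters \cite{kirk} and in lattice billiards. Ul\v cakar and Vidmar \cite{ulcakar} showed that a diagonal wall can produce a number of zero modes proportional to its length, through sublattice imbalance. The blind ant has no sublattice symmetry, and our task is to find how such a degeneracy is split. Boundary expansions of Szeg\H o type on polygons \cite{pfirsch} treat fixed test functions, whereas we need shrinking windows around a singular point of the spectrum.

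We use diagonal coordinates. The \emph{sites} are the \emph{points} $(u,v)\in\mathbb Z^2$ with $u\equiv v \pmod 2$, the neighbors of a site are $(u\pm1,v\pm1)$, and distances are measured in the maximum norm. A site survives $k$ cullings exactly when it lies in no \emph{obstacle}, a square of $(2k+1)\times(2k+1)$ points centered on an initial vacancy. (See \cite{koza} for simulations of related models of overlapping squares.) Points outside the obstacles are \emph{free}. A \emph{chord} is a maximal horizontal or vertical run of free points, and its length $n$ is its number of points. We take $u$ and $v$ modulo $L$, a multiple of $4k$.

Let $\Cl$ be a cluster of $N$ sites, and let $\mu$ give mass $1/N$ to each eigenvalue of the symmetric matrix $W$ on $\Cl$. The Euclidean spectrum $\mu_E$ is the law of $\cos\alpha\cos\beta$ for independent uniform angles. Its density is even, decreases in $|\lambda|$, and has a logarithmic van Hove peak \cite{vanhove}. Thus $\nu(\eps)=\mu_E(0,\eps]$ is concave, and
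\[
\nu(\eps)\sim (2/\pi^2)\,\eps\ln(1/\eps)\qquad(\eps\to0).
\]
Let $H_e$ and $H_o$ be the sums of $\pi^{-1}\sqrt{\lfloor n/2\rfloor}$ over the chords of even and of odd length that contain a site of $\Cl$, and put
\[
\kappa=\sqrt k\,(H_e+H_o)/(2N).
\]
Finally, let $B(t)$ be the probability that an ant started uniformly in $\Cl$ is blocked during its first $t$ steps. Until it is blocked, the ant is a Euclidean walker.

\begin{thm}
Fix $0<c_0<c_1$. There are $c,C>0$, and for each $\delta>0$ numbers $k_0$ and $K$, such that the following holds for $k\ge k_0$ and $c_0\le qk^2\le c_1$. With probability tending to one as $L\to\infty$, every cluster with $N\ge\sqrt L$ has these properties.
\begin{itemize}
\item[(i)] $c\sqrt t/k\le B(t)\le C\sqrt t/k$ for $1\le t\le k^2$.
\item[(ii)] $c/k\le\sup_\lambda|\mu(-\infty,\lambda]-\mu_E(-\infty,\lambda]|\le C/k$.
\item[(iii)] $c\le\kappa\le C$, and for all $Kk^{-3}\le\eps\le1$,
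\begin{equation}\label{main}
\left|\frac{\mu(0,\eps]}{\nu(\eps)+2\kappa\sqrt{\eps/k}}-1\right|\le\delta,
\qquad
\left|\frac{\mu[-\eps,0)}{\nu(\eps)+\kappa\sqrt{\eps/k}}-1\right|\le\delta .
\end{equation}
\item[(iv)] $\mu[-k^{-3},k^{-3}]\le Ck^{-2}$.
\end{itemize}
\end{thm}

By (i), the walker is Euclidean for $t\ll k^2$ and feels the disorder at $t$ of order $k^2$. Part (iii) is the main result. Among windows $\eps\gg k^{-3}$, it shows that the peak has its Euclidean weight if and only if $\eps\,k\ln^2k\to\infty$. In much narrower windows the weight is that of a density $\kappa/\sqrt{k\lambda}$ on the right and $\kappa/(2\sqrt{k|\lambda|})$ on the left. A histogram with bins of width $Kk^{-3}$ therefore rises to a height of order $k$, while the Euclidean one rises only to order $\ln k$.

The theorem covers the largest cluster at the threshold $q_c$. To see this, tile the plane by $k\times k$ \emph{blocks}. If $qk^2$ is small, the entirely free blocks percolate, by the Peierls argument for finite-range dependent models. If $qk^2$ is large, the vacancy-free blocks are too rare to percolate even through corners, and every other block is covered by an obstacle. Hence $q_ck^2$ lies between two positive constants. At $q_c$, an annulus of radii $r\ge k$ and $2r$ is crossed with probability bounded below. Otherwise this probability would also be small at some $q<q_c$, and the Peierls argument would exclude percolation there. Among order $L$ well separated annuli with $r=\lceil\sqrt L\,\rceil$, one is therefore crossed with probability tending to one.

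We begin the proof with the structure of the clusters. From now on $k$ is large, and $c$, $C$ and the constants in $O(\cdot)$ depend only on $c_0,c_1$. A horizontal \emph{slab} is a maximal stack of horizontal chords that lie in consecutive rows and have the same end columns. It is a rectangle of length $n$ and thickness $m$. Vertical slabs are defined likewise. A \emph{cell} is a nonempty intersection of a horizontal and a vertical slab. Since chords are maximal, a cell spans the full thickness of both slabs. Write $w$ for the number of cells in a slab. The sites of a free rectangle with both sides at least $2$ lie in one cluster. Sums $\sum_S$ run over the slabs of both directions that contain a site of $\Cl$, so that
\[
H_e=\frac1\pi\sum_{S:\,n\ \mathrm{even}}m\sqrt{n/2},\qquad
H_o=\frac1\pi\sum_{S:\,n\ \mathrm{odd}}m\sqrt{(n-1)/2}.
\]

\begin{lem}
With probability tending to one, all chords are shorter than $2k\ln^2L$, and every cluster with $N\ge\sqrt L$ satisfies
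\begin{gather}
\sum_S w\,m^in^j\le Ck^{i+j-2}N\qquad(0\le i,j\le2),\label{mom}\\
|H_e-H_o|\le Ck^{-3/4}N.\label{par}
\end{gather}
\end{lem}

\begin{pf}
The set $\An$ of blocks meeting $\Cl$ is connected through sides or corners, and has $A\ge L^{1/4}$ elements for large $L$. We use the lattice animal method of \cite{cox}. Suppose that each block is marked, with probability at most $R^{-2}$, by an event determined within distance $O(\ell k)$ of it. Here $1\le R\le L^{1/8}$. Outside an event of probability $C\ell^2L^2\exp(-L^{1/8})$, every such $\An$ then satisfies
\begin{equation}\label{animal}
\#\{\text{marked blocks in }\An\}\le C\ell^2A/R .
\end{equation}
Indeed, a tour of a spanning tree covers $\An$ by a chain of $j=\lceil2A/R\rceil$ squares of side $O(R)$ blocks, centered on a grid of mesh $R$. There are at most $L^2C^j$ such chains. Split the blocks into $O(\ell^2)$ classes within which the marks are independent. For a given chain and class, the exponential of the number of marks has mean at most $\exp(Cj)$. Markov's inequality and a union bound over chains, classes and $j\ge L^{1/8}$ give (\ref{animal}).

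For $\ell=2,4,8,\dots$, call a block $\ell$-bad if within distance $3\ell k$ of it there is a straight run of $\ell k$ free points, or there are more than $\ell^3$ vacancies. Such a run requires $\ell$ consecutive vacancy-free blocks, and the mean number of vacancies is $O(\ell^2)$. So a block is $\ell$-bad with probability at most $C\exp(-c\ell)$. With probability tending to one, no block is $\ell$-bad for the value of $\ell$ in $[\ln^2L,2\ln^2L)$, which bounds all chords. Let $\ell_b$ be the least $\ell$ for which block $b$ is not $\ell$-bad. Applying (\ref{animal}) with $R=\ell^{23}$ to each sufficiently large $\ell<2\ln^2L$ gives
\begin{equation}\label{ell}
\sum_{b\in\An}\ell_b^{20}\le CA .
\end{equation}
A slab meeting $b$ has $m,n\le\ell_bk$. Its sides, and those of the slabs crossing it, lie on lines carrying sides of at most $\ell_b^3$ obstacles. Hence $O(\ell_b^{12})$ slabs meet $b$, each with $w=O(\ell_b^3)$. The left side of (\ref{mom}) is thus at most $Ck^{i+j}A$.

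It remains to compare $A$ with $N$. Call a block $\gamma$-crowded if two obstacles centered within $5k$ of it have parallel sides on lines at most $\gamma k$ apart. For $\gamma\ge1/k$ this has probability $O(\gamma)$. By (\ref{animal}), $\An$ contains at most $C\sqrt\gamma\,A$ such blocks. Fix $\gamma$ so that this is at most $A/2$. A site of $\Cl$ in an uncrowded block lies in a free rectangle with sides between $\gamma k$ and $2k+1$, all of whose sites belong to $\Cl$. Therefore $N\ge ck^2A$, and (\ref{mom}) follows.

To prove (\ref{par}), group the sites into pairs $\{z,z+(1,1)\}$, where $z$ has even coordinates, and reveal the number of vacancies in each pair. Call a vacancy \emph{movable} if it is alone in its pair and the following holds for all positions of the vacancies within their pairs: no other obstacle centered within $3k$ of it has a side on a line within distance $10$ of a parallel side of its own obstacle. Reveal the positions of all other vacancies. The signs $\tau_i=(-1)^{u_i}=(-1)^{v_i}$ of the movable vacancies are then independent and fair.

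Enlarge each movable obstacle by one row and one column, so that it contains both of its possible positions. The enlarged configuration depends only on the revealed data. Moreover, enlargement splits no cluster. To check this, add the rows and columns one at a time, say a column $u_0$ on the right of an obstacle. No other vertical side is near. A removed site $(u_0,v)$ on a path can therefore be replaced by $(u_0+2,v)$, which has the same neighbors in column $u_0+1$. A neighbor in column $u_0-1$ can occur only at a corner. No other obstacle has a side near that corner, so the path can go around it. Thus what remains of $\Cl$ is empty or is a single cluster $\Cl_*$.

Consider the chords of the enlarged configuration that meet $\Cl_*$, are shorter than $2k\ln^2L$, end on two movable obstacles $i,j$, and avoid the first and last rows (or columns) of both. Such a chord, of length $n_*$, lies in a unique original chord, whose length satisfies $|n-n_*|\le2$ and $(-1)^n=-\tau_i\tau_j$. Let $Z$ be the sum of $\tau_i\tau_j\sqrt{\lfloor n_*/2\rfloor}$ over these chords.

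We compare $Z$ with $\pi(H_o-H_e)$. The changes of length, and the chords with $n\le5$, contribute $O(\sum_Sm)=O(N/k)$. Chords running within distance $2$ of a parallel obstacle side contribute $O(\sqrt k\,A)$, by (\ref{ell}). Any other original chord has all its sites in $\Cl$, and is represented in $Z$ unless it ends on an obstacle that is not movable. In that case it meets a $(20/k)$-crowded block of $\An$, and there are $O(k^{-1/2}A)$ such blocks. The chords through a block $b$ have total weight $O(k^{3/2}\ell_b^4)$. By (\ref{ell}) and the Cauchy--Schwarz inequality, these exceptions contribute $O(k^{5/4}A)$. Altogether,
\[
|Z-\pi(H_o-H_e)|\le Ck^{-3/4}N .
\]
Given the revealed data, each enlarged-configuration cluster defines a form $Z=\sum_{i<j}z_{ij}\tau_i\tau_j$ with $\sum z_{ij}^2\le Ck^2|\Cl_*|\ln^2L$. Bonami's inequality \cite{bonami} states that $\mathbb E Z^{2r}\le(2r-1)^{2r}(\sum z_{ij}^2)^r$. Take $r=12$ and a union bound over at most $L^2$ clusters. With probability tending to one, $|Z|\le L^{1/8}|\Cl_*|^{1/2}$ for all of them. For $N\ge\sqrt L$ this is at most $L^{-1/8}N$, which proves (\ref{par}). \qed
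\end{pf}

The rest of the argument is deterministic. The horizontal slabs meeting $\Cl$ have total area at least $N$. By (\ref{mom}), those with $m,n\ge2$ and $n\le Ck$ have total area at least $N/2$ when $C$ is large enough. This gives $\kappa\ge c$, and (\ref{mom}) also gives $\kappa\le C$.

For $t\le k^2$, the same slabs contain at least $cN\sqrt t/k$ sites that have an obstacle point in their row within distance $\sqrt t$. The coordinates $u,v$ of a Euclidean walker are independent simple random walks. From such a site it lies inside that obstacle at time $t$ with probability at least $c$. This proves the lower bound in (i). Conversely, the cells meeting $\Cl$ have total perimeter $O(N/k)$. So for each $d$ there are $O(N/k)$ sites at distance $d$ from the boundary of their cell. From these a Euclidean walker leaves the cell within $t$ steps with probability at most $C\exp(-d^2/2t)$. Summing over $d$ completes (i).

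For (ii), the mean of $\mu$ is $N^{-1}\mathrm{Tr}\,W=B(1)\ge c/k$, while that of $\mu_E$ is zero. Both measures live on $[-1,1]$, so the lower bound follows. For the upper bound we use the standard rank argument. In each cell of $\Cl$ with both sides at least $4$, choose a largest rectangle whose sides $a,b$ are multiples of $4$. Call it the \emph{core}. The periodic walk on a core has $ab/2$ eigenvalues $\cos\alpha\cos\beta$, with $\alpha\in2\pi\mathbb Z/a$ and $\beta\in2\pi\mathbb Z/b$. A level curve of this function meets $O(a+b)$ boxes of the frequency grid. Hence the counting function is $(ab/2)\mu_E(-\infty,\lambda]+O(a+b)$. The matrix $W$ differs from the direct sum of these periodic walks, extended by zero, by a matrix of rank $O(N/k)$. Counting functions differ by at most this rank, and (ii) follows.

The error in (ii) exceeds the whole Euclidean weight of a window with $\eps\ll1/(k\ln k)$. To go further we need exact identities for the diagonal states. Put $M=4W$, acting on all free sites, and $\eta=4\eps$.

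Take a horizontal slab, label its columns $u=1,\dots,n$, and let $(hg)(v)=g(v+1)+g(v-1)$. Let $\phi(u,v)$ be defined for all $u$ and vanish near the top and bottom rows. A site in an end column has two missing neighbors. So $M$ acts on the restriction of $\phi$ to the slab by
\[
(M\phi)(u,\cdot)=h\,[\phi(u+1,\cdot)+\phi(u-1,\cdot)],
\]
provided that
\begin{equation}\label{bc}
h\phi(0,\cdot)=2\phi(1,\cdot),\qquad h\phi(n+1,\cdot)=2\phi(n,\cdot).
\end{equation}
Put $x=u-(n+1)/2$, $\xi=\cos(\pi(u-1)/2)$ and $\zeta=\sin(\pi(u-1)/2)$. A row is a $\xi$-row or a $\zeta$-row according as its sites have odd or even $u$. Summing over $u\pm1$ annihilates $\xi$ and $\zeta$, sends $x\xi$ to $-2\zeta$, and sends $x\zeta$ to $2\xi$. For odd $n$ and $g$ supported on the $\zeta$-rows, substitution in (\ref{bc}) verifies
\begin{align}
M\Big[g\zeta+\frac{(hg)\,x\xi}{n-1}\Big]&=-\frac{2(h^2g)\,\zeta}{n-1}\qquad(n\ge3),\label{odd1}\\
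M\Big[\frac{(hg)\,\xi}{2}+\frac{2g\,x\zeta}{n+1}\Big]&=\frac{4(hg)\,\xi}{n+1}.\label{odd2}
\end{align}
For even $n$, let $\chi_\pm[g]$ equal $g\xi$ on the $\xi$-rows and $\pm g\zeta$ on the $\zeta$-rows. For $\phi=\chi_-[g_1]+x\chi_+[g_2]$, both conditions (\ref{bc}) reduce to
\[
(2-h)g_1=\big(n-1+\tfrac12(n+1)h\big)g_2,
\]
and then $M\phi=\chi_-[2hg_2]$. With $Q=1-(n+1)(2-h)/(4n)$ we obtain
\begin{equation}\label{even}
M\Big[\chi_-[Qg]+\frac{x\chi_+[(2-h)g]}{2n}\Big]=\frac{\chi_-[h(2-h)g]}{n}.
\end{equation}
The same identities hold for vertical slabs, with rows and columns exchanged.

To use them, drop a row if needed to make $m$ even, and regard the rows as a cycle. On its Fourier modes $h=2\cos\theta$. We always require $g$ to vanish on the first and last three rows. This costs $O(1)$ linear conditions and makes the cyclic $h$ agree with the true one. Also put
\[
\sigma(u,v)=(-1)^{\lfloor u/2\rfloor+\lfloor v/2\rfloor}.
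\]
On each chord of the slab, the functions $\phi$ in square brackets above are $\sigma$ times an affine function, and $M\phi$ is $\sigma$ times a constant. Below, $\delta\in(0,1)$ is a small parameter and $k^{-1/4}\le\delta$.

\begin{lem}
For $0<\eps\le1$,
\begin{align*}
\mu(0,\eps]&\ge\nu(\eps)+2\kappa\sqrt{\eps/k}-\mathcal E,\\
\mu[-\eps,0)&\ge\nu(\eps)+\kappa\sqrt{\eps/k}-\mathcal E,
\end{align*}
where $\mathcal E=C\delta\big(\nu(\eps)+\sqrt{\eps/k}\big)+C_\delta(\eps+k^{-2})$.
\end{lem}

\begin{pf}
The number of eigenvalues of $M$ in $\pm(0,\eta)$ is at least the dimension of any space on which the form
\[
F_\pm(f)=\|Mf\|^2\mp\eta\langle f,Mf\rangle
\]
is negative definite. We build such spaces in slabs and in cores.

For even $n$, let $\phi$ be the function in (\ref{even}). We have $\sum_ux\xi^2=-\sum_ux\zeta^2=-n/4$ and $\sum_u\xi^2=\sum_u\zeta^2=n/2$. Hence
\[
F_+(\phi)=\frac n2\sum_\theta p\,(p-\eta\omega)\,|\hat g(\theta)|^2,
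\]
where $p=h(2-h)/n$ and $\omega=1-(n+2)(2-h)/(4n)\ge h/2$. A mode is negative if $0<h<2$ and $2-h<n\eta/2$. Since $2-h\le\theta^2$, the number of negative modes is at least
\begin{equation}\label{ce}
(m/\pi)\sqrt{n\eta/2}-O(1+mn\eta).
\end{equation}
For odd $n\ge3$, use (\ref{odd1}). The two terms of $\phi$ lie on different rows, so a mode is negative for $F_-$ if $0<2h^2<(n-1)\eta$. As $g$ lives on every second row, $\theta$ is defined modulo $\pi$. Since $|h|\le2|\theta-\pi/2|$, the number of these modes is at least
\begin{equation}\label{co}
(m/\pi)\sqrt{(n-1)\eta/8}-O(1+mn\eta).
\end{equation}
The main terms of (\ref{ce}) and (\ref{co}) sum to $2H_e\sqrt\eps$ and $H_o\sqrt\eps$, respectively.

In each horizontal slab, also require every column of $M\phi$ to be orthogonal to $\sigma$ and $\sigma v$. This takes $O(1)$ conditions, because $M\phi=\sigma G(v)$ for some $G$. A vertical slab crosses the full thickness of a horizontal one. All the slab spaces are therefore mutually orthogonal for $F_\pm$.

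In a core, take the span of the periodic modes with $0<\pm\cos\alpha\cos\beta<\eps$. Measure the frequencies $\alpha',\beta'\in[0,\pi/2]$ from the zeros of the cosines, which belong to the grid. Rounding $\alpha',\beta'$ down to the grid preserves the inequality $\sin\alpha'\sin\beta'<\eps$. The fraction of modes selected is thus at least $\nu(\eps)$, less the part of this region with $\alpha'<2\pi/a$ or $\beta'<2\pi/b$. The first part has measure at most
\[
C\int_0^{2\pi/a}\min(1,\eps/s)\,ds\le C\eps\Big(1+\ln_+\frac1{a\eps}\Big)\le C\delta\sqrt{\eps/a}+C_\delta\eps,
\]
and the second is similar. By (\ref{mom}), the cores supply at least $N(\nu(\eps)-\mathcal E)$ modes in all.

Every selected mode has $|\cos\alpha|\ge4/a$ and $|\cos\beta|\ge4/b$. Consequently only $O(1+ab\eps)$ distinct values of $\alpha$, and of $\beta$, occur. With $O(1+ab\eps)$ conditions we can therefore make a function $\psi$ in the span vanish on the outer rows and columns of the core. Then $M\psi$ agrees with its periodic version, and $F_\pm(\psi)<0$ for $\psi\ne0$. With as many further conditions we can make each row and column of $M\psi$ orthogonal to $\sigma$ times the affine functions. The core spaces are then orthogonal for $F_\pm$ to each other and to the slab spaces.

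Add the dimensions. By (\ref{mom}), the conditions and the errors in (\ref{ce}) and (\ref{co}) total $O(N(k^{-2}+\eps))$. By (\ref{par}), each of $H_e$ and $H_o$ equals $(\kappa+O(\delta))N/\sqrt k$. \qed
\end{pf}

The harder step is to show that these states exhaust the window.

\begin{lem}
For $0<\eps\le1$,
\[
\mu[-\eps,\eps]\le(1+C\delta)\big(2\nu(\eps)+3\kappa\sqrt{\eps/k}\big)+C(\eps/\delta+k^{-2}).
\]
\end{lem}

\begin{pf}
Let $f$ be a function on $\Cl$, extended by zero. We impose linear conditions on $f$ that force
\begin{equation}\label{coer}
\|f\|\le(1+C\delta)\|Mf\|/\eta .
\end{equation}
Their number then bounds the number of eigenvalues of $M$ of modulus less than $\eta/(1+C\delta)$. We use the following fact twice. The difference operator $D$ on a path of at most $m$ points, or its adjoint, has $O(1+mn\eta/\delta)$ singular values below $n\eta/\delta$. Removing these components from a function $Y$ gives
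\begin{equation}\label{low}
\|Y\|\le\delta\,\|DY\|/(n\eta).
\end{equation}

\emph{Cells.} The sites of a cell form two rectangular grids of spacing $2$. Consider one of them, with $a\times b$ sites, and let $D_u,D_v$ be its difference operators. At the center of each plaquette, $\sigma Mf=D_uD_v(\sigma f)$. Let $P_u$ and $P_v$ average along the rows and columns of the grid. Require $\sigma f$ to have mean zero on each grid, and put $f_0=(1-P_u)(1-P_v)\sigma f$. With norms summed over the grids of all cells meeting $\Cl$,
\begin{equation}\label{split}
\|f\|^2=\|f_0\|^2+\|P_u\sigma f\|^2+\|P_v\sigma f\|^2 .
\end{equation}
The nonzero singular values of $D_uD_v$ are
\[
4\sin(\pi i/2a)\sin(\pi j/2b),\qquad 1\le i<a,\quad 1\le j<b .
\]
By monotonicity, at most $2\nu(\eps)ab$ of them are at most $\eta$. Remove these components from $f_0$. Grids with $a,b\ge2$ lie in $\Cl$, so this costs at most $2\nu(\eps)N$ conditions. We can now write $f_0=D_u^*D_v^*(\sigma\psi)$, with $\psi$ supported on the plaquette centers, and
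\begin{equation}\label{psi}
\langle\psi,Mf\rangle=\|f_0\|^2,\qquad\|\psi\|\le\|f_0\|/\eta .
\end{equation}

Let $m,n$ be the dimensions of the horizontal slab containing the cell. The nonzero singular values of $D_u$ are at least $1/n$, so $\|D_v^*(\sigma\psi)\|\le n\|f_0\|$ on each grid. Project every row of $\sigma\psi$ onto the affine functions of $u$. This projection commutes with $D_v^*$ and is described by two functions of $v$. By (\ref{low}), $O(1+mn\eta/\delta)$ conditions per cell make its norm at most $\delta\|f_0\|/\eta$. Do the same for the columns.

\emph{From cells to chords.} Let $\Pi_1f$ be the orthogonal projection of $f$ onto the functions that are multiples of $\sigma$ on each horizontal chord. Define $\Pi_2f$ likewise for vertical chords. On a cell grid, $Y=P_u\sigma f-\sigma\Pi_1f$ depends only on $v$. Its difference $D_vY$ is the cell row average of $D_v(\sigma f)$ minus the chord average. The Poincar\'e inequality along the chords of a slab $S$ gives
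\[
\sum_{\text{grids in }S}\|D_vY\|^2\le n^2\|D_uD_v(\sigma f)\|_S^2\le n^2\|Mf\|_S^2 .
\]
By (\ref{low}), $O(1+mn\eta/\delta)$ further conditions per cell yield
\[
\|P_u\sigma f\|\le\|\Pi_1f\|+\delta\|Mf\|/\eta .
\]
Treat $P_v$ and $\Pi_2$ in the same way. Put $X^2=\|f_0\|^2+\|\Pi_1f\|^2+\|\Pi_2f\|^2$. Then (\ref{split}) gives
\begin{equation}\label{fX}
\|f\|\le X+2\delta\|Mf\|/\eta .
\end{equation}

\emph{Chords.} We next solve $M\phi_1=\Pi_1f$, one horizontal slab at a time. If a row was dropped, require $\Pi_1f$ to vanish on it.

For even $n$, write $\Pi_1f=\chi_-[G]$. Remove from $G$ the modes with $|h(2-h)|<n\eta$ or $|h|<n\eta/\delta$. Near $\theta=0$ we have $h(2-h)=2\theta^2+O(\theta^4)$, so their number is at most
\[
(m/\pi)\sqrt{n\eta/2}+O(1+mn\eta/\delta).
\]
Use (\ref{even}) with $g=nG/(h(2-h))$. Then $\|g\|\le\|G\|/\eta$ and $\|(2-h)g\|\le\delta\|G\|/\eta$. Since $|Q|\le1$ and $|x|\le n/2$,
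\begin{equation}\label{phi}
\|\phi_1\|_S\le(1+C\delta)\|\Pi_1f\|_S/\eta .
\end{equation}

For odd $n$, write $\Pi_1f=G_1\zeta+G_2\xi$, where the first term is absent if $n=1$. Remove the modes with $|h|<n\eta/\delta$ from both functions, and those with $2h^2<(n-1)\eta$ from $G_1$. Their number is at most
\[
(m/\pi)\sqrt{(n-1)\eta/8}+O(1+mn\eta/\delta).
\]
Add the solution of (\ref{odd1}) with $g=-(n-1)G_1/(2h^2)$ to that of (\ref{odd2}) with $g=(n+1)G_2/(4h)$. The term $g\zeta$ in (\ref{odd1}) has norm at most $\|G_1\zeta\|/\eta$. The other three terms involve only one inverse power of $h$, and have norm $O(\delta\|\Pi_1f\|_S/\eta)$. So (\ref{phi}) holds again.

In both cases $g$ depends linearly on $f$, so its vanishing on the end rows is $O(1)$ conditions on $f$. Construct $\phi_2$ with $M\phi_2=\Pi_2f$ in the same way. In each horizontal slab, $\phi_1=\sigma(y_1(v)+y_2(v)u)$ for some $y_1,y_2$. Hence $O(1)$ more conditions per slab make its columns orthogonal to $\sigma$ and $\sigma v$, and so $\langle\phi_1,\phi_2\rangle=0$.

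\emph{Conclusion.} Let $\Psi=\psi+\phi_1+\phi_2$. By (\ref{psi}) and the symmetry of $M$, $\langle\Psi,Mf\rangle=X^2$. The functions $\sigma\phi_i$ are affine along their chords, so the conditions on $\psi$ give $|\langle\psi,\phi_i\rangle|\le\delta\|f_0\|\,\|\phi_i\|/\eta$. Together with (\ref{psi}) and (\ref{phi}), this yields $\|\Psi\|\le(1+C\delta)X/\eta$. Therefore $X\le(1+C\delta)\|Mf\|/\eta$, and (\ref{fX}) proves (\ref{coer}).

The number of conditions used is at most
\[
2\nu(\eps)N+(2H_e+H_o)\sqrt\eps+C\sum_Sw\,(1+mn\eta/\delta).
\]
Apply (\ref{mom}) and (\ref{par}). Finally replace $\eps$ by $(1+C'\delta)\eps$ with $C'$ large enough, and use the concavity of $\nu$. \qed
\end{pf}

The last lemma, with $\delta$ fixed and $\eps=k^{-3}$, gives (iv). Subtracting either lower bound from it gives the matching upper bound on the other side of zero, with an error of the form $\mathcal E$. Now $C_\delta\eps\le\delta\nu(\eps)$ for $\eps\le\eps_0(\delta)$, because $\nu(\eps)/\eps\to\infty$. Also $k^{-2}\le K^{-1/2}\sqrt{\eps/k}$ for $\eps\ge Kk^{-3}$. For large $K$, (\ref{main}) therefore holds on $[Kk^{-3},\eps_0]$ with $C\delta$ in place of $\delta$. On $[\eps_0,1]$ it follows from (ii) for large $k$. Renaming $\delta$ completes the proof of the theorem.

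In summary, the Euclidean signature observed in \cite{source} does develop under iteration. The spectrum approaches the Euclidean one at the rate $1/k$, and the walker follows a Euclidean path for $t\ll k^2$. The central peak is the sum of the Euclidean logarithm and an inverse square root contributed by diagonal chords, and the second part dominates below the resolution $1/(k\ln^2k)$. Even chords put their states to the right of zero and odd chords to the left, in the limiting ratio $2:1$. These results are asymptotic in $k$ and make no quantitative prediction for $k\le2$. They bound the amplitude $\kappa$ without showing that it converges, and they leave open the long time exponents near $\lambda=1$.

\end{document}
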